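\documentclass[12pt]{amsart}
\usepackage{amsfonts,amssymb}

\def\C{{\bf C}}
\def\R{{\bf R}}
\def\P{{\bf P}}
\def\cO{\mathcal{O}}
\def\cC{\mathcal{C}}
\def\Eff{\overline{\mathrm{Eff}}}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\divi}{div}

\newtheorem{lemm}{Lemma}[section]
\newtheorem{theo}[lemm]{Theorem}
\newtheorem{prop}[lemm]{Proposition}
\newtheorem{conj}[lemm]{Conjecture}
\theoremstyle{definition}
\newtheorem{rema}[lemm]{Remark}

\begin{document}
\title[Pushforwards of curve and divisor classes]{A short proof of the pushforward conjectures for curves and divisors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Debarre, Jiang, and Voisin showed that on a smooth complex projective variety, a pseudo-effective curve or divisor class with zero pushforward is a limit of classes of effective contracted cycles. We give a short proof of their theorem, including its parts on singular varieties and on positive currents. For divisors, the argument comes down to the Riemann--Roch inequality on a curve and elementary convexity.
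\end{abstract}

\maketitle

\section{Introduction and statements}

Consider a morphism $\phi:X\to Y$ of complex projective varieties and set $n:=\dim(X)$. Varieties and subvarieties are irreducible, and a subvariety $V\subset X$ is {\em contracted} when $\dim(\phi(V))<\dim(V)$. We compare two closed convex cones
$$\cC_k(\phi)\subset \Eff_k(X)\subset H_{2k}(X,\R).$$
The larger one, the {\em pseudo-effective cone}, is generated by the classes of all $k$-dimensional subvarieties. The smaller one is generated by the classes of those which are contracted, so it lies in the kernel of $\phi_*$.

\begin{conj}[Debarre--Jiang--Voisin \cite{DJV}]\label{conj}
If $\alpha\in\Eff_k(X)$ and $\phi_*\alpha=0$, then $\alpha\in\cC_k(\phi)$.
\end{conj}

This is the strong form of the conjecture. The weak form only places $\alpha$ in the linear span of $\cC_k(\phi)$. When $X$ and $Y$ are smooth, Poincar\'e duality turns both into statements on Gysin morphisms (\cite[Conjecture 1.2]{DJV}). In that setting, \cite[Conjecture 1.3]{DJV} extends the weak form to {\em weakly pseudo-effective} classes, which are the limits of cycle classes represented by closed positive currents.

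The main result of \cite{DJV}, Theorem 1.4, gives the strong form for curves and divisors on smooth varieties, the weak form for curves on arbitrary varieties, and the weakly pseudo-effective variant for curves. All these assertions are contained in the following.

\begin{theo}\label{main}
Let $\phi:X\to Y$ be a morphism of complex projective varieties.

{\rm (a)} Conjecture \ref{conj} holds for $k=1$ and for $k=\dim(X)-1$.

{\rm (b)} If $X$ is smooth, every weakly pseudo-effective class $\alpha\in H_2(X,\R)$ with $\phi_*\alpha=0$ lies in $\cC_1(\phi)$.
\end{theo}

The difficult case is that of a divisor class $\alpha$ on a variety fibered in curves. In \cite{DJV}, the weak form is obtained from the Hamm--L\^e theorem and the degeneration of the Leray spectral sequence. The strong form then requires flattening and the $\sigma$-decomposition of Nakayama \cite{Na}. The closest other results are those of Lehmann \cite[Theorem 1.3]{Le}, who descends the positive part of $\alpha$ to a birational model of the base, again by flattening and $\sigma$-decomposition, and of Fulger and Lehmann \cite{FL2}, who extend this method to movable cycles of higher codimension.

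Our proof uses none of these tools. From two rational functions on $X\times_YX$, supplied by the Riemann--Roch inequality, we construct a class $\tau\in\cC_{n-1}(\phi)$ such that $m\alpha-\tau$ and $m\tau-\alpha$ are both pseudo-effective for some $m>0$. One may assume that $\alpha$ spans an extremal ray, and $\tau$ is then a positive multiple of $\alpha$.

To our knowledge, this two-sided comparison is new, but several of its ingredients have precedents. Lehmann \cite{Le} also finds his candidate class by restricting to an ample multisection and pushing down. Extremal rays are used for this problem in \cite[\S4]{FL2}. A modified diagonal is made positive, at the level of forms and for another purpose, in \cite[\S6]{DJV}.

Section \ref{sred} reduces the theorem to smooth $X$, through a homological version of a lifting result of Fulger and Lehmann \cite[Corollary 3.22]{FL1}, which we prove directly. This replaces the mixed Hodge theory and the local analysis of currents in \cite{DJV}, and it yields the strong form on singular varieties. Section \ref{scurve} deals with curves on smooth varieties. There we keep the argument of \cite[Theorem 4.1]{DJV} and observe that it also proves (b). Divisors are treated in section \ref{sdiv}, independently of curves.

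\section{Reduction to the smooth case}\label{sred}

Fix a very ample divisor $H$ on $Y$, let $h$ be a divisor in the class $\phi^*H$, and set
$$\delta(\alpha):=h^k\cdot\alpha=H^k\cdot\phi_*\alpha\qquad\text{for }\alpha\in H_{2k}(X,\R).$$
For a $k$-dimensional subvariety $V$, the number $\delta(V)$ is a nonnegative integer, which vanishes exactly when $V$ is contracted. Since $\phi_*\alpha=0$ implies $\delta(\alpha)=0$, Theorem \ref{main}(a) follows from the cases $k=1$ and $k=n-1$ of the implication
\begin{equation}\label{star}
\alpha\in\Eff_k(X)\ \text{ and }\ \delta(\alpha)=0\quad\Longrightarrow\quad\alpha\in\cC_k(\phi).
\end{equation}

To extract limits, we use a standard fact (compare \cite[Lemma 2.2]{DJV}).

\begin{lemm}\label{compact}
Let $A$ be an ample divisor on a smooth projective variety $X$, and fix a norm on $H_{2k}(X,\R)$. There is a constant $C>0$ such that $\|\alpha\|\le C\,(A^k\cdot\alpha)$ for all $\alpha\in\Eff_k(X)$.
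\end{lemm}

\begin{proof}
Let $\omega$ be a K\"ahler form in $c_1(A)$ and let $\eta$ be a closed real $2k$-form. The complex $k$-planes tangent to $X$ form a compact space, on which the ratio $\eta/\omega^k$ is continuous, hence bounded. Thus $|\int_V\eta|\le C_\eta\,(A^k\cdot V)$ for all $k$-dimensional subvarieties $V$. This inequality passes to positive combinations and to limits. Now let $[\eta]$ run through a basis of $H^{2k}(X,\R)$.
\end{proof}

\begin{prop}\label{red}
For curves and for divisors, it is enough to prove \eqref{star} when $X$ is smooth.
\end{prop}

\begin{proof}
Let $X$ be arbitrary and let $A$ be an ample Cartier divisor on $X$.

\medskip\noindent{\bf Claim.}
There are finitely many morphisms $\pi_i:X_i\to X$, with $X_i$ smooth projective of dimension at most $n$, ample divisors $A_i$ on $X_i$, and a constant $C$, such that each $k$-dimensional subvariety $V\subset X$ is the birational image of a subvariety $V'$ of some $X_i$ with $A_i^k\cdot V'\le C\,(A^k\cdot V)$.

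\medskip
We use induction on $n$, the case $n=0$ being clear. Take a projective desingularization $\pi_1:X_1\to X$ and an ample divisor $A_1$ on $X_1$. As $\pi_1^*A$ is big, Kodaira's lemma (\cite[Corollary 2.2.7]{La}) gives an integer $r>0$ and an effective divisor $E$ with $L:=r\pi_1^*A\sim A_1+E$. Let $S\subsetneq X$ be a closed subset containing $\pi_1(E)$, over whose complement $\pi_1$ is an isomorphism. If $V\not\subset S$, its strict transform $V'$ is not contained in $E$. Since $L$ and $A_1$ are semiample,
$$r^k(A^k\cdot V)-A_1^k\cdot V'=(L^k-A_1^k)\cdot V'=\sum_{j=0}^{k-1}L^j\cdot A_1^{k-1-j}\cdot E\cdot V'\ge0.$$
The induction hypothesis for the components of $S$ takes care of the other subvarieties. This proves the claim.

Now write $\alpha\in\Eff_k(X)$ as a limit of classes of effective real cycles. Their degrees are bounded, so the claim lifts them to effective cycles of bounded degree on $\bigsqcup_iX_i$. By Lemma \ref{compact}, a subsequence of the lifted classes converges. Hence
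$$\alpha=\sum_i\pi_{i*}\alpha_i\qquad\text{with }\alpha_i\in\Eff_k(X_i).$$
Suppose $\delta(\alpha)=0$. The numbers $(\pi_i^*h)^k\cdot\alpha_i$ are nonnegative and add up to $0$, so they all vanish. If $k=1$ or $k=n-1$, then for each $i$, either $\alpha_i$ is a curve or divisor class, or $\dim(X_i)\le k$, in which case \eqref{star} is trivial on $X_i$. The smooth case therefore gives $\alpha_i\in\cC_k(\phi\circ\pi_i)$, and $\pi_{i*}$ maps this cone into $\cC_k(\phi)$.
\end{proof}

\section{The curve case}\label{scurve}

Assume that $X$ is smooth, and let $N_1(X)\subset H_2(X,\R)$ be the span of the classes of curves. A weakly pseudo-effective curve class lies in this closed subspace. It has nonnegative degree on ample divisors, because a positive current pairs nonnegatively with a K\"ahler form. The same is of course true of pseudo-effective classes. The next statement therefore gives both \eqref{star} for $k=1$ and Theorem \ref{main}(b).

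\begin{theo}\label{curves}
Assume that $X$ is smooth. If $\alpha\in N_1(X)$ has nonnegative degree on every ample divisor and $h\cdot\alpha=0$, then $\alpha\in\cC_1(\phi)$.
\end{theo}

\begin{proof}
Numerical and homological equivalence agree for $1$-cycles with rational coefficients on $X$ (a classical consequence of the Lefschetz theorems; see \cite{Li}). Every linear form on $N_1(X)$ is thus given by a real divisor class.

Suppose $\alpha\notin\cC_1(\phi)$. By separation, some real divisor class $\xi$ is nonnegative on $\cC_1(\phi)$ and negative on $\alpha$. Choose a small ample real class $a$ such that $\xi+a$ is rational and still negative on $\alpha$. Let $L$ be a divisor whose class is a positive multiple of $\xi+a$.

On each fiber of $\phi$, the class of $L$ is the sum of a nef class and an ample class, hence is ample (\cite[Corollary 1.4.10]{La}). For a divisor $L$ which is ample on all fibers, $L+th$ is ample for $t\gg0$ (\cite[Theorem 1.7.8 and Proposition 1.7.10]{La}). This is impossible, since $(L+th)\cdot\alpha=L\cdot\alpha<0$.
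\end{proof}

\section{The divisor case}\label{sdiv}

In this section, $X$ is smooth, $k=n-1$, and $A$ is an effective ample divisor on $X$. We write $\alpha\preceq\beta$ when the class of $\beta-\alpha$ is pseudo-effective. By Proposition \ref{red} and Theorem \ref{curves}, the following result completes the proof of Theorem \ref{main}.

\begin{theo}\label{divisors}
Assume that $X$ is smooth. Every $\alpha\in\Eff_{n-1}(X)$ with $\delta(\alpha)=0$ lies in $\cC_{n-1}(\phi)$.
\end{theo}

\subsection{Extremal classes}

We deduce the theorem from an estimate on prime divisors, proved in section \ref{scomp}.

\begin{prop}\label{compare}
There exist an integer $m\ge1$ and a divisor $B$ on $X$ with the following property. For each prime divisor $D$ on $X$, there is an effective divisor $T(D)$, possibly zero, whose components are all contracted and which satisfies
\begin{equation}\label{ineq}
T(D)\preceq mD+\delta(D)B\qquad\text{and}\qquad D\preceq mT(D)+\delta(D)B.
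\end{equation}
\end{prop}

\begin{proof}[Proof of Theorem \ref{divisors}]
By Lemma \ref{compact}, every nonzero pseudo-effective class killed by $\delta$ has a positive multiple in the convex set
$$K:=\{\alpha\in\Eff_{n-1}(X)\mid \delta(\alpha)=0,\ A^{n-1}\cdot\alpha=1\},$$
and $K$ is compact. It is thus the convex hull of its extreme points, and we may assume that $\alpha$ is one of them.

Write $\alpha=\lim_j[D_j]$, where the $D_j$ are effective real divisors. Then $\delta(D_j)\to0$. Extend $T$ linearly, so that \eqref{ineq} holds for each $D_j$. The first inequality bounds the degrees $A^{n-1}\cdot T(D_j)$. By Lemma \ref{compact}, a subsequence of the classes $[T(D_j)]$ converges to some $\tau\in\cC_{n-1}(\phi)$. In the limit, \eqref{ineq} becomes
$$\tau\preceq m\alpha\qquad\text{and}\qquad\alpha\preceq m\tau.$$
Both terms of the sum $m\alpha=\tau+(m\alpha-\tau)$ are pseudo-effective and killed by $\delta$. Since $\alpha$ is extreme, $\tau=t\alpha$ for some $t\ge0$. Intersecting $\alpha\preceq m\tau$ with $A^{n-1}$ gives $mt\ge1$. Hence $\alpha=\tau/t\in\cC_{n-1}(\phi)$.
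\end{proof}

\subsection{Comparison with contracted divisors}\label{scomp}

\begin{proof}[Proof of Proposition \ref{compare}]
If $D$ is contracted, $T(D):=D$ works for any $m\ge1$ and any $B$. From now on, $D$ is not contracted, so $\delta(D)\ge1$. Such divisors only exist when $c:=n-\dim(\phi(X))$ is $0$ or $1$.

\medskip\noindent{\bf Case $c=0$.}
Embed $\phi(X)$ by $H$ and, as in \cite[\S3]{DJV}, compose $\phi$ with a finite linear projection onto $\P^n$. We get a surjection $f:X\to\P^n$ with $f^*\cO(1)=\cO_X(h)$. The hypersurface $f(D)$ has degree at most $\delta(D)$, and its pullback contains $D$. Thus $D\preceq\delta(D)h$, and we take $m:=1$, $B:=h$, and $T(D):=0$.

\medskip\noindent{\bf Case $c=1$.}
Let $X\xrightarrow{\psi}Z\to Y$ be the Stein factorization of $\phi$. Choose a smooth dense open subset $U\subset Z$ over which $\psi$ is smooth. The fibers $F$ over $U$ are connected curves, of genus $g$ say. Since $h$ comes from an ample divisor on $Z$, the class $h^{n-1}$ is a positive integral multiple of $[F]$. Therefore
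\begin{equation}\label{degree}
D\cdot F\le\delta(D).
\end{equation}

Set $X^0:=\psi^{-1}(U)$. The fiber product $W^0:=X^0\times_UX^0$ is smooth and irreducible of dimension $n+1$. Let $W$ be a projective desingularization of its closure in $X\times X$ which is an isomorphism over $W^0$. Let $p,q:W\to X$ be the two projections, and let $\Delta\subset W$ be the closure of the diagonal of $W^0$. We have
$$\psi\circ p=\psi\circ q\qquad\text{and}\qquad p\vert_\Delta=q\vert_\Delta.$$

\begin{lemm}\label{RR}
There exist an integer $m\ge1$, an effective divisor $B_0$ on $X$, and effective divisors $G_1$ and $G_2$ on $W$ such that
\begin{equation}\label{G}
G_1\sim m\Delta-q^*A+p^*B_0\qquad\text{and}\qquad G_2\sim mq^*A-\Delta+p^*B_0.
\end{equation}
\end{lemm}

\begin{proof}
The generic fiber of $p$ is a smooth, geometrically connected, projective curve of genus $g$ over $\C(X)$, on which both $\Delta$ and $q^*A$ have positive degree. Choose $m\ge1$ such that $M_1:=m\Delta-q^*A$ and $M_2:=mq^*A-\Delta$ have degree at least $g$ on it. By the Riemann--Roch inequality, there are $f_1,f_2\in\C(W)^*$ such that each $M_i+\divi(f_i)$ is effective on the generic fiber. The finitely many components of these divisors with negative coefficient then do not dominate $X$. Take for $B_0$ a large multiple of an effective divisor containing their images, and set $G_i:=M_i+\divi(f_i)+p^*B_0$.
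\end{proof}

The divisor $D$ dominates $Z$, so it meets $X^0$. As $q:W^0\to X^0$ is smooth with connected fibers, the divisor $(q^*D)\vert_{W^0}$ is reduced and irreducible. Let $\widetilde D$ be its closure in $W$. We have $q(\widetilde D)=D$. In particular $\widetilde D\ne\Delta$, and there are only finitely many $D$, say $E_1,\dots,E_s$, for which $\widetilde D$ is a component of $G_1+G_2+q^*A$. We set
$$B:=B_0+E_1+\dots+E_s\qquad\text{and}\qquad T(E_i):=0.$$
Then \eqref{ineq} holds for each $E_i$, because $\delta(E_i)\ge1$.

For any other $D$, the divisor $\widetilde D$ meets each of $G_1$, $G_2$, $q^*A$, and $\Delta$ properly, in an effective $(n-1)$-cycle. We intersect the relations \eqref{G} with $\widetilde D$ and push them forward by $p$. There are three terms to compute.

\begin{itemize}
\item[(i)] We define $T(D):=p_*(q^*A\cdot\widetilde D)$. This divisor is effective, and $\psi\circ p=\psi\circ q$ gives
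$$\psi(\Supp T(D))\subset\psi\bigl(q(q^{-1}(A)\cap\widetilde D)\bigr)\subset\psi(A\cap D).$$
Since $D\not\subset A$, the last set has dimension at most $n-2$. All components of $T(D)$ are thus contracted.

\smallskip
\item[(ii)] We have $p_*(\Delta\cdot\widetilde D)=D$. Indeed, the left side is supported on $p(\Delta\cap\widetilde D)=q(\Delta\cap\widetilde D)\subset D$, so it is a multiple of $D$. The coefficient can be read over $X^0$. There, $\widetilde D=q^*D$, and $p$ and $q$ induce the same isomorphism from $\Delta$ onto $X^0$, so the coefficient is $1$.

\smallskip
\item[(iii)] The morphism $p:\widetilde D\to X$ has degree $D\cdot F$. By the projection formula, $p_*(p^*B_0\cdot\widetilde D)\sim(D\cdot F)B_0$.
\end{itemize}

Consequently,
\begin{align*}
p_*(G_1\cdot\widetilde D)&\sim mD-T(D)+(D\cdot F)B_0,\\
p_*(G_2\cdot\widetilde D)&\sim mT(D)-D+(D\cdot F)B_0.
\end{align*}
The divisors on the left are effective, and so is $\delta(D)B-(D\cdot F)B_0$, by \eqref{degree}. This proves \eqref{ineq}.
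\end{proof}

\begin{rema}
We work with the strict transform $\widetilde D$, rather than with the total pullback $q^*D$, so the class of $T(D)$ need not depend only on the class of $D$. Compactness makes this harmless. In return, (ii) is an exact equality, with no correction supported on the singular or higher-dimensional fibers of $\psi$. This is why these fibers never have to be examined.
\end{rema}

\begin{thebibliography}{DJV}

\bibitem[DJV]{DJV} O. Debarre, Z. Jiang, C. Voisin, Pseudo-effective classes and pushforwards, {\em Pure Appl. Math. Q.} {\bf 9} (2013), 643--664; arXiv:1301.4002.

\bibitem[FL1]{FL1} M. Fulger, B. Lehmann, Positive cones of dual cycle classes, {\em Algebr. Geom.} {\bf 4} (2017), 1--28; arXiv:1408.5154.

\bibitem[FL2]{FL2} M. Fulger, B. Lehmann, Morphisms and faces of pseudo-effective cones, {\em Proc. Lond. Math. Soc.} {\bf 112} (2016), 651--676; arXiv:1601.03314.

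\bibitem[La]{La} R. Lazarsfeld, {\em Positivity in algebraic geometry I}, Ergeb. Math. Grenzgeb. {\bf 48}, Springer, Berlin, 2004.

\bibitem[Le]{Le} B. Lehmann, Numerical triviality and pullbacks, {\em J. Pure Appl. Algebra} {\bf 219} (2015), 5637--5649; arXiv:1109.4382.

\bibitem[Li]{Li} D. Lieberman, Numerical and homological equivalence of algebraic cycles on Hodge manifolds, {\em Amer. J. Math.} {\bf 90} (1968), 366--374.

\bibitem[Na]{Na} N. Nakayama, {\em Zariski-decomposition and abundance}, MSJ Memoirs {\bf 14}, Mathematical Society of Japan, Tokyo, 2004.

\end{thebibliography}

\end{document}
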